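\documentclass[12pt]{amsart}
\usepackage[shortlabels]{enumitem}
\usepackage{amssymb,dsfont}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\one}{\mathds{1}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\std}{\mathrm{std}}
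\renewcommand{\Vec}{\mathrm{Vec}}
\newcommand{\uRep}{\underline{\mathrm{Rep}}}
\newcommand{\uPerm}{\underline{\mathrm{Perm}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\chr}{char}

\title{Abelian versions of the arboreal tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Harman, Nekrasov, and Snowden attached tensor categories $\cC(t)$ and $\cD(n)$ to trees, and showed that they are semi-simple pre-Tannakian when the parameter is non-singular and the characteristic is zero or large. We treat all parameters and all characteristics. The category $\cD(n)$ always embeds fully into a pre-Tannakian category, and so does $\cC(t)$ unless its dimensions forbid it. We classify the simple objects by decorated trees and compute their dimensions. We also decide, for every measure on the class of trees, whether there is an abelian envelope. For $t=2,3,\ldots$ there is none.
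\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the arboreal tensor categories of Harman, Nekrasov, and Snowden \cite{HNS}. We prove three theorems about them. The first extends the main theorem of \cite{HNS} to singular parameters and small characteristic. The second describes the simple objects. The third settles when abelian envelopes exist. We state these in \S\ref{ss:i1}--\S\ref{ss:i3}, and compare them with earlier work in \S\ref{ss:i4}.

\subsection{Abelian versions} \label{ss:i1}

Let $k$ be a field; our terminology for tensor categories is that of \cite[\S 4.2]{HNS}. By \cite[Theorem~1.1]{HNS}, the $k$-valued measures on the class $\fT$ of trees correspond to pairs $(u,v)\in k^2$ with $uv=0$. Write $\cC_k(\mu)$ for the Karoubi envelope of $\uPerm_k(\fT;\mu)$. The measures with $v=0$ are $\mu_\infty$, where $u=-1$, and $\mu_t$ for $t\ne1$, where $u+1=1/(t-1)$. Put $\cC_k(t)=\cC_k(\mu_t)$. If $n\ge3$ and $n-1$ is invertible in $k$, there is a similar category $\cD_k(n)$ built from trees of valence at most $n$.

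According to \cite[Theorem~1.2]{HNS}, $\cD_k(n)$ is semi-simple pre-Tannakian if $n!$ is invertible, and so is $\cC_k(t)$ if $\chr k=0$ and $t\notin\mathbf N$. Our first result removes these hypotheses.

\begin{theorem} \label{thm:A}
Let $k$ be a field.
\begin{enumerate}[(a)]
\item Whenever $\cD_k(n)$ is defined, it is a full tensor subcategory of a pre-Tannakian category $\cD^{\ab}_k(n)$.
\item The category $\cC_k(t)$ is a full tensor subcategory of a pre-Tannakian category if and only if $\chr k=0$ or $t$ lies in the prime field.
\end{enumerate}
\end{theorem}

In characteristic~0 we write $\cC_k^{\ab}(t)$ for the category that we construct in (b). Under the hypotheses of \cite[Theorem~1.2]{HNS} we get $\cD^{\ab}=\cD$ and $\cC^{\ab}=\cC$, along with a new proof of semi-simplicity.

\subsection{Simple objects} \label{ss:i2}

For $\cC^{\ab}_k(t)$, let $\cR_s$ be the abelian envelope of Deligne's category $\uRep(\fS_s)$; its simple objects are indexed by partitions. For $\cD_k^{\ab}(n)$, put $t=n$ and let $\cR_s$ be the category of finite dimensional $k[\fS_s]$-modules.

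A \emph{decorated tree} $\sigma$ is a non-empty finite tree, of valence at most $n$ in the second case, with the following data. Vertices of valence two are allowed, and $d(x)$ is the valence of $x$.
\begin{itemize}
\item Each vertex $x$ is labeled by a simple object $L_x$ of $\cR_{t-d(x)}$.
\item If $d(x)\in\{1,2\}$ and $L_x$ is trivial then $x$ carries an arrow. For $d(x)=2$ it points to one of the two neighbors, and for $d(x)=1$ it points toward or away from the neighbor.
\end{itemize}
Put $w(1)=-1/(t-1)$, $w(2)=-1$, and $w(d)=-(t-2)(t-3)\cdots(t-d+1)$ for $d\ge3$.

\begin{theorem} \label{thm:B}
The non-trivial simple objects $L_{\sigma,\rho}$ of $\cC^{\ab}_k(t)$ and of $\cD_k^{\ab}(n)$ correspond bijectively to isomorphism classes of pairs $(\sigma,\rho)$, where $\sigma$ is a decorated tree and $\rho$ is an irreducible representation of $\Aut(\sigma)$ over $k$. If $\sigma$ has at least two vertices (and $n!$ is invertible in the second case) then
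\[
\dim L_{\sigma,\rho}=t\cdot\frac{\dim\rho}{\#\Aut(\sigma)}\cdot\prod_{x\in\sigma}w(d(x))\dim L_x .
\]
If $\sigma$ is one vertex with label $L$, the dimension is $-\dim(L)/(t-1)$, with two exceptions: the trivial label gives $-t/(t-1)$, and, if $t\neq0$ in $k$, the standard representation gives $1/(t-1)$.
\end{theorem}

This supplies the parametrization and the dimension formula requested in \cite[\S1.4(b)]{HNS}.

\subsection{Abelian envelopes} \label{ss:i3}

An \emph{abelian envelope} of a tensor category is a faithful tensor functor to a pre-Tannakian category through which every other such functor factors, by an exact tensor functor that is unique up to isomorphism. An embedding of trees $i\colon T\to T'$ gives an algebra map $\beta_i\colon\Vec_T\to\Vec_{T'}$.

\begin{theorem} \label{thm:C}
Let $k$ be algebraically closed and let $\mu=(u,v)$ be any measure on $\fT$.
\begin{enumerate}[(a)]
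\item $\cC_k(\mu)$ has a faithful tensor functor to a pre-Tannakian category if and only if $\mu\ne\mu_\infty$ and, when $\chr k=p>0$, we have $u,v\in\bF_p$.
\item $\cC_k(\mu)$ has an abelian envelope if and only if $\chr k=0$ and $\mu=\mu_t$ with $t\notin\{1,2,3,\ldots\}\cup\{\infty\}$. The envelope is then $\cC^{\ab}_k(t)$.
\item Suppose $\chr k=0$ and $t\ne1,2$. A tensor functor $F$ from $\cC_k(t)$ to a pre-Tannakian category extends to an exact tensor functor on $\cC^{\ab}_k(t)$ if and only if every $F(\beta_i)$ is a monomorphism. The extension is unique up to isomorphism.
\end{enumerate}
\end{theorem}

Abelian envelopes for singular $t$, and for the family $u=0$, were asked for in \cite[\S1.4(c)]{HNS}. By (b), they do not exist except at $t=0$, and (c) is the universal property that holds instead. Envelopes at $t=0$ and $t=\infty$ were anticipated in \cite[\S5.6(c)]{HNS}; the first expectation is correct and the second is not.

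\subsection{Relation to other work} \label{ss:i4}

The general theory of Harman--Snowden \cite{HS1} produces pre-Tannakian categories from quasi-regular measures, which does not cover $\mu_2,\mu_3,\ldots$. Comes and Ostrik \cite{CO2} realized the envelope of $\uRep(\fS_s)$ as a heart in the homotopy category. We take this idea from them, and use their theorem at each node of a tree. Flake and Gruber \cite{FG} obtain such hearts for many triangular categories and for Knop's categories. In positive characteristic we need a further localization, which we compute with a complex in the spirit of Rickard's idempotent modules \cite{Ri}. The final passage to infinite valence is by Deligne's ultraproduct method \cite{Har}.

The arrows in Theorem~\ref{thm:B} are the counterpart of the two letters that index simple objects of the Delannoy category \cite{HSS}. Lemma~\ref{lem:wreath} is Clifford theory for wreath products, as in \cite{Mo}. Trees with marked nodes, and measures on them, appear in \cite[\S5.6(a)]{HNS} and \cite{Ne}.

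An oligomorphic tensor category without an abelian envelope was found by Coulembier, Harman, and Snowden \cite{CHS}, and studied further in \cite{CS}. Our Lemma~\ref{lem:functor} is an instance of the mapping property of \cite{CHS}. Other recent work treats measures on related classes of trees \cite{CR} and tensor ideals \cite{EH}. We know of no earlier classification of the simple objects in an arboreal category.

\subsection{Open problems}

We leave three questions unanswered.

(a) We have no combinatorial rule for decomposing $L_{\sigma,\rho}\otimes L_{\sigma',\rho'}$.

(b) For $u=0$ and $v\neq0$, our functor to a pre-Tannakian category is faithful but not full. Is there a full one?

(c) Theorem~\ref{thm:C} concerns the class of all trees. For which $n$ and $k$ does $\cD_k(n)$ have an abelian envelope?

\subsection{Outline}

In \S\ref{s:frames} we extend the measure to nodes and branches. In \S\ref{s:tri} we set up a triangulated category, and in \S\ref{s:simple} we find the simple objects of a heart in it, proving Theorems~\ref{thm:A} and~\ref{thm:B}. Theorem~\ref{thm:C} is proved in \S\ref{s:env}. We close with an example in \S\ref{s:ex}.

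\subsection{Notation}

The following symbols are used throughout.
\begin{description}
\item[$\Omega,N,E$] the leaves, nodes, and branches of the homogeneous tree
\item[$G,H,W_d$] the groups of the tree, of a branch, and of all but $d$ branches at a node
\item[$c$] the scalar $-1/(t-1)$
\item[$\hom(A,B)$] the dimension of $\Hom(A,B)$
\item[$\bj$] the kernel all of whose entries are~1
\end{description}

\section{Frames} \label{s:frames}

\subsection{Overview}

The categories of \cite{HNS} are built from finite sets of leaves, but Mackey theory works better with nodes. Here we extend the measure to configurations involving nodes, and show that leaves can then be discarded.

\subsection{Frames and their stabilizers}

Fix $3\le n\le\infty$. Let $\Omega$ be the Fra\"iss\'e limit of the trees of valence at most $n$, and let $G=\Aut(\Omega)$. Elements of $\Omega$ are \emph{leaves}. Three leaves determine a \emph{node}, and a node partitions $\Omega$ into $n$ \emph{branches}, of which it is the \emph{base}. Let $N$ and $E$ be the sets of nodes and branches. A \emph{vertex} is a leaf or a node. We picture a branch as hanging from its base, so that two nodes $x,x'$ in it have a meet $x\wedge x'$. Write $f<e$ if the branch $f$ is properly contained in the branch $e$. Two branches contained in $e$ are nested or disjoint.

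A \emph{frame} is a finite set $S$ of vertices and branches that contains the base of each of its branches, the median of any three of its vertices, and every branch at one of its nodes in which another of its vertices lies. The vertices of $S$ form a finite tree. A branch in $S$ containing no vertex of $S$ is a \emph{stub}. Let $d(x)$ be the number of branches in $S$ at the node $x$.

Any isomorphism of frames is induced by $G$: add stubs until each node has at least three branches, put a leaf in each stub, and use homogeneity. Since a finite set generates a frame, the pointwise stabilizers $G(S)$ form a stabilizer class in the sense of \cite[\S2.6]{HS1}.

Let $S$ be non-empty and leafless. Its nodes cut $\Omega$ into regions, whose automorphisms can be chosen independently. Thus $G(S)$ is a direct product. It has one factor for each edge, a factor $H_e\cong H$ for each stub $e$, and a factor $W_{d(x)}=H\wr\fS_{n-d(x)}$ for each node $x$. Here $H_e$ is the group of automorphisms supported on $e$, and $W_{d(x)}$ acts on the branches at $x$ that are not in $S$.

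\subsection{The measure}

Regard $t$ as an indeterminate if $n=\infty$, and put $t=n$ otherwise. Let $w(d)=-t(t-1)\cdots(t-d+1)/(t(t-1))$ for $d\ge0$. For a non-empty frame with $\ell$ leaves, put
\[
\mu(S)=t\,(t-1)^{-\ell}\prod_{x}w(d(x)),
\]
the product being over nodes. Put $\mu(\varnothing)=1$ and $\mu(S\subset S')=\mu(S')/\mu(S)$. For the frame generated by a set of leaves this is the measure of \cite[\S3.6]{HNS}.

Every inclusion of frames is a composite of the following \emph{elementary} ones. In the table, the complement of a lone leaf counts as a stub.
\begin{center}
\begin{tabular}{ll}
add a branch at a node $x$ & $t-d(x)$\\
add a node on an edge & $-1$\\
add a node, resp.\ a leaf, in a stub & $c$, resp.\ $-c$\\
add a node, resp.\ a leaf, to $\varnothing$ & $c$, resp.\ $-tc$
\end{tabular}
\end{center}
The second column gives $\mu(S\subset S')$. All values therefore lie in $\bZ[t,(t-1)^{-1}]$.

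\begin{proposition}
The rule $\mu$ is a measure for $G$ relative to the groups $G(S)$.
\end{proposition}

\begin{proof}
Only the base change axiom needs proof, and it suffices to treat an elementary inclusion $S\subset S'$ and an arbitrary one $S\subset S^*$. We must add up the measures of the positions of the new element relative to $S^*$.

For a branch the sum is $m+(t-d-m)$, where $S^*$ has $m$ more branches at the node. For a node on an edge it is $m-(m+1)$, where $S^*$ has $m$ nodes on the edge.

For a stub, use induction on the number of vertices of $S^*$ in it, and let $y$ be the top one. A new node can lie above $y$, contributing $-1$, or in a branch leaving the path above $y$, contributing $-(t-2)c$. If $y$ is a node, it can also lie at or below $y$, which contributes $1+(t-1)c=0$. The total is $c$. A new leaf contributes $(t-2)c$ from branches leaving the path, and $1$ from positions at or below $y$. The total is $-c$.

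If $S=\varnothing$, pick a vertex of $S^*$ and use the previous cases together with $1+tc=c$.
\end{proof}

Now specialize to a field $k$ in which $t-1$ is invertible. Let $U$ be $G$ or a product of factors as above, and let $\cP(U)$ be the Karoubi envelope of its permutation category. Write $\Vec_S$ for the object attached to a frame. The measure on a product of factors is the product measure, and the quotient $\fS_{n-d}$ of $W_d$ has the measure with parameter $t-d$.

\subsection{Removing the leaves}

Since $\mu(N)=c\neq0$, we have $\Vec_N=\one\oplus L_N$ with $\End(L_N)=k$.

\begin{lemma} \label{lem:leaves}
We have $\Vec_E\cong\Vec_\Omega\oplus L_N^{\oplus2}$, and there are no non-zero maps between $L_N$ and $\Vec_\Omega$. The pull-back $\Vec_N\to\Vec_E$ is the direct sum of a non-zero map $\one\to\Vec_\Omega$ and a split monomorphism $L_N\to L_N^{\oplus2}$.
\end{lemma}

\begin{proof}
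Let $\kappa_1,\kappa_2\colon\Vec_N\to\Vec_E$ be the kernels ``$x$ is the base of $e$'' and ``$x$ lies in $e$.'' Let $\kappa_3\colon\Vec_\Omega\to\Vec_E$ be the membership relation. Two vertices lie in a common branch at $z$ exactly when $z$ is off the path joining them. Writing $*$ for transpose, we get
\[
\kappa_1^*\kappa_1=t,\qquad\kappa_1^*\kappa_2=\bj-1,\qquad\kappa_2^*\kappa_2=(c-1)\bj,\qquad\kappa_3^*\kappa_3=(c+1)\bj-1 .
\]
On $L_N$ we have $\bj=0$, so the Gram matrix of $\kappa_1,\kappa_2$ has determinant $-1$. The last operator is invertible since $(c+1)\mu(\Omega)-1=-c^2$. Thus $L_N^{\oplus2}$ and $\Vec_\Omega$ are summands of $\Vec_E$. They are orthogonal because $G$ is transitive on $N\times\Omega$. Finally, $G$ has $6=2+2^2$ orbits on $E\times E$, so there is no other summand.
\end{proof}

Each $\Vec_S$ is a summand of a tensor product of copies of $\Vec_N$, $\Vec_E$, and $\Vec_\Omega$. Hence $\cP(G)$ is generated by leafless frames. It contains $\cC_k(t)$, resp.\ $\cD_k(n)$, as a full subcategory. If $t\ne2$ in $k$ the two are equal, since the map from triples of leaves to $E$ has fibers of non-zero measure.

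\section{The triangulated category} \label{s:tri}

\subsection{Overview}

In this section and the next, frames are leafless. We work in one of two settings:
\begin{enumerate}[(I)]
\item $n=\infty$, $\chr k=0$, and $t\ne1$.
\item $t=n<\infty$, and $n-1$ is invertible in $k$.
\end{enumerate}
We define an additive category $\cB(U)$, in which we compute, and a triangulated category $\cK(U)$, in which we form extensions. The main result is Proposition~\ref{prop:hull}.

\subsection{Basic objects}

In setting (I) we use the following facts from \cite{CO1,CO2}; see also \cite{BEH}.
\begin{enumerate}[(R1)]
\item $\cR_s$ is pre-Tannakian. It is the heart of a t-structure on $K^b(\uRep(\fS_s))$, and contains $\uRep(\fS_s)$.
\item A faithful tensor functor from $\uRep(\fS_s)$ to a pre-Tannakian category extends to an exact tensor functor on $\cR_s$.
\item If $s\ne0$, the permutation object $X\in\cR_s$ is $\one\oplus\std$, with $\std$ simple and non-trivial. If $s=0$, its socle and top are both $\one$.
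\end{enumerate}
By (R2), restriction from $\fS_s$ to $\fS_{s-1}$ is t-exact, and hence so is its two-sided adjoint, induction. Statement (R3) also holds in setting (II) for $s\ge2$, with the conditions on $s$ read in $k$.

The \emph{size} of a frame for $U$ is the number of its nodes that $U$ does not fix. A \emph{basic object} is one of the form $\Ind_{U(S)}^U(\boxtimes_xA_x)$, where $x$ runs over the factors $W_{d(x)}$ of $U(S)$ and $A_x\in\cR_{t-d(x)}$ is inflated to that factor.

In setting (I), let $\cK(U)=K^b(\cP(U))$, and let $\cB(U)$ consist of the summands of sums of basic objects.

In setting (II) we need more objects. Call a frame \emph{full} if it contains all branches at its nodes, and let $U[S]$ be the setwise stabilizer of $S$. The groups $U'$ with $U(S)\subset U'\subset U[S]$, for $S$ full, form a stabilizer class. Over $\mathbf Q$ the measure extends to this class, on dividing by the index $[U':U(S)]$; see \cite[\S4.5]{HNS}.

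The extension takes values in $\bZ[1/(n-1)]$. To see this, decompose a given set into orbits under $G(S_0)$, for a large full frame $S_0$. An orbit is $G(S_0)/U'$, where $G(S)\subset U'\subset G[S]$ and $S\supset S_0$ is full with $r$ more nodes. Then $\mu(S_0\subset S)=(-(n-2)!)^r$. Fixing the branches at the new nodes one node at a time, moving outward, shows that $[U':G(S)]$ divides $((n-1)!)^r$. This proves the assertion, so the extended measure makes sense in $k$.

A \emph{bundle} is a finite sum of symbols $\Ind_{U'}^UA$, with $U'$ as above and $A$ a finite dimensional representation of $U'/U(S)$. We view it as an equivariant vector bundle on a $U$-set. Morphisms are equivariant kernels with values in linear maps between fibers, and they are composed by integration. Tensor products and duals are formed fiberwise. Let $\cB(U)$ be the Karoubi envelope of this category. Let $\cN\subset K^b(\cB(U))$ be the thick subcategory generated by bounded fiberwise exact complexes of bundles on a fixed $U$-set. It is a tensor ideal, and we put $\cK(U)=K^b(\cB(U))/\cN$. Every bundle is fiberwise a subobject and a quotient of a sum of copies of $\Vec_S$, since this is true of $A$ and the regular representation.

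In both settings, $\cB_r(U)$ denotes the part of $\cB(U)$ coming from frames of size at most $r$. By Mackey's formula, $\cB$ is stable under restriction, induction, tensor products, and duals. These operations extend to $\cK$. A short exact sequence of labels $A_x$, or of fibers $A$, gives a triangle in $\cK$.

We compute with kernels in both settings. A morphism $\Ind A\to\Ind A'$ is an equivariant family of morphisms $A_y\to A'_{y'}$ over stabilizers of pairs $(y',y)$. Composition integrates over the middle variable, and a constant integrand integrates to its value times the measure of the domain. The categorical trace sees only the diagonal component. Induction is a two-sided adjoint of restriction, inflation is fully faithful, and $\Hom$ spaces between external products satisfy the K\"unneth formula.

\subsection{Vanishing of negative extensions}

\begin{proposition} \label{prop:hull}
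Let $U$ be $G$, $H$, or $W_j$. The functor $\cB(U)\to\cK(U)$ is fully faithful, and $\Hom_{\cK}(A,B[i])=0$ for $A,B\in\cB(U)$ and $i<0$.
\end{proposition}

By rigidity we may take $A=\one$. In setting (I) the result is then immediate, for any $U$, from adjunction, the K\"unneth formula for complexes, and (R1). For the rest of this subsection we are in setting (II). We treat $U=G$. The same argument applies to $H$ and $W_j$, using the nodes of the relevant region and taking $x_0$ below to be its base.

For a node $x$, let $O_x$ be the \v Cech complex of the set of orderings of the branches at $x$. It resolves $k$ by free modules for the symmetric group on these branches. Let $\bar O_x$ be the cone of $k\to O_x$. It is exact, and has a degree one map $\partial_x\colon\bar O_x\to k$. Let $\tilde O_x$ be $k\oplus\bar O_x$ with $\partial_x$ added to the differential. This is equivariantly homotopy equivalent to $O_x$.

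Consider the complex of bundles on the set of subsets $Y\subset N$ with $\#Y\le m$ whose fiber at $Y$ is $\bigotimes_{x\in Y}\tau_{\le m}\bar O_x$. Add to its differential the kernel given by $\partial_x$ at each pair $(Y\setminus x,Y)$. The Koszul signs make the square vanish, so we get $\cO_m\in K^b(\cB(G))$. We have $\one\subset\cO_m\subset\cO_{m+1}$ and $\cO_m/\one\in\cN$. Define a cohomological functor by
\[
h^i(B)=\varinjlim_m\Hom_{K^b}(\one,\cO_m\otimes B[i]).
\]

\begin{lemma} \label{lem:h}
The functor $h$ vanishes on $\cN$. For $B\in\cB(G)$ and $i\le0$, the map $\Hom_{K^b}(\one,B[i])\to h^i(B)$ is bijective.
\end{lemma}

\begin{proof}
Any $B$ is a summand of $\Vec_N\otimes B$. We may therefore assume $B=\Ind_{U'}^GA$, where $A$ is a bounded complex of $U'/G(S)$-modules and $U'$ fixes a node $x_0$ of $S$. Then $h(B)$ is computed by the $U'$-invariant sections of $A\otimes\bigotimes_{x\in Y}\bar O_x$ over finite sets $Y$ of bounded cardinality.

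Filter this complex by the number of nodes in the full frame $S'$ generated by $S$ and $Y$. The filtration is increasing and exhaustive. Given $S'$, let $Y_0$ be the set of its nodes that are not in $S$ and have at most two neighbors. It is non-empty if $S'\ne S$. A set $Y$ of nodes of $S'$ generates $S'$ over $S$ exactly when it contains $Y_0$. The graded pieces are therefore sums of the complexes
\[
\Big(A\otimes\bigotimes_{x\in Y_0}\bar O_x\otimes Z\Big)^{\Gamma},\qquad Z=\bigotimes_{x\in S'\setminus Y_0}\tilde O_x,\qquad\Gamma=(U'\cap G[S'])/G(S').
\]
For $x\in Y_0$, let $\Gamma_x$ be the symmetric group on the stubs at $x$. The product of these groups is normal in $\Gamma$ and acts trivially on $A$ and $Z$. Let $\bar\Gamma$ be the quotient. The piece above is $(D\otimes Z)^{\bar\Gamma}$, where $D=A\otimes\bigotimes_{x\in Y_0}\bar O_x^{\Gamma_x}$. Note that $\bar O_x^{\Gamma_x}$ has cohomology $H^{>0}(\Gamma_x,k)$.

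We claim that $(D\otimes Z)^{\bar\Gamma}$ computes the hypercohomology of $\bar\Gamma$ for any bounded below complex $D$. Since $Z$ resolves $k$, it is enough to show that it is exact when $D$ is. Work outward from $x_0$. Suppose the group fixes a node $x\notin Y_0$. Replace $\tilde O_x$ by $O_x$. The terms of $O_x$ are induced from trivial modules for the subgroup fixing every branch at $x$. We may thus pass to that subgroup and drop the factor at $x$. The new group fixes the neighbors of $x$. At a node of $Y_0$ there is nothing to do, as a group fixing the node and one neighbor fixes the other neighbor too. We end with the trivial group, and the claim follows.

If $A$ is exact then so is $D$, and all graded pieces are exact. If $A$ is concentrated in degree~0, the pieces with $S'\ne S$ have cohomology only in positive degrees, and the piece $S'=S$ computes $H^*(U'/G(S),A)$. Both statements follow.
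\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hull}]
There are natural maps
\[
\Hom_{K^b}(\one,B[i])\to h^i(B)\to\Hom_{\cK}(\one,B[i]).
\]
An element on the right is represented by a map $\one\to B'[i]$, where $B\to B'$ has cone in $\cN$. As $h(B)=h(B')$, the second map is surjective. An element on the left that dies in $\cK$ factors through $\cN$, and so dies in $h^i(B)$. Lemma~\ref{lem:h} now shows that the composite is bijective for $B\in\cB(G)$ and $i\le0$.
\end{proof}

\subsection{Semibricks}

A \emph{semibrick} is a set $\Sigma\subset\cB(U)$ with $\hom(M,M')=\delta_{M,M'}$ for $M,M'\in\Sigma$. Let $\langle\Sigma\rangle$ be its extension closure in $\cK(U)$.

\begin{lemma} \label{lem:brick}
Let $U$ be $G$, $H$, or $W_j$, and let $\Sigma$ be a semibrick. Then $\langle\Sigma\rangle$ is an abelian category of finite length, its simple objects are the members of $\Sigma$, and its short exact sequences are the triangles in it. If it contains all basic objects of size at most $r$, then it contains $\cB_r(U)$.
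\end{lemma}

\begin{proof}
The first statement is the standard fact about simple-minded collections \cite{AN}; see also \cite[Theorem~A]{Jo}. By Proposition~\ref{prop:hull}, a map $M\to M'[i]$ with $i\le0$ is zero or invertible. Iterated extensions of shifts of members can therefore be reordered by degree, and this gives a t-structure with heart $\langle\Sigma\rangle$. In particular $\langle\Sigma\rangle$ is closed under summands, which finishes the proof in setting (I).

In setting (II), a bundle $B$ of size at most $r$ is the fiberwise kernel of a map $f$ between sums of copies of $\Vec_S$. As there are no negative extensions, $B$ represents the kernel of $f$ on the extension closure of $\cB(U)$. So does the kernel of $f$ in $\langle\Sigma\rangle$. The two objects are therefore isomorphic.
\end{proof}

\section{Simple objects} \label{s:simple}

\subsection{Overview}

We now construct a semibrick whose extension closure contains $\cB(G)$. We treat wreath products in \S\ref{ss:wreath}, the group $H$ in \S\ref{ss:rooted}, and the group $G$ in \S\ref{ss:unrooted}. Theorems~\ref{thm:A} and~\ref{thm:B} are deduced in \S\ref{ss:AB} and \S\ref{ss:ultra}.

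\subsection{Wreath products} \label{ss:wreath}

Let $\Sigma\subset\cB(H)$ be a semibrick containing $\one$, and let $j\in\{0,1\}$. For a tuple $\bM=(M_1,\ldots,M_m)$ of non-trivial members and a simple $L\in\cR_{t-j-m}$, put
\[
V(\bM,L)=\Ind_{H^m\times W_{j+m}}^{W_j}(M_1\boxtimes\cdots\boxtimes M_m\boxtimes L).
\]
The group $\Gamma\subset\fS_m$ of permutations preserving $\bM$ acts on this object. For a representation $\rho$ of $\Gamma$, put $V(\bM,L,\rho)=V(\bM,L)\otimes_\Gamma\rho$. In setting (I) this has the usual meaning. In setting (II), $V(\bM,L)$ is a summand of a bundle on a set where $\Gamma$ acts freely; we descend to the quotient and twist by $\rho$. In both cases the construction is exact in $\rho$. Maps into $V(\bM,L,\rho)$ are the $\Gamma$-invariants in the tensor product of $\rho$ with maps into $V(\bM,L)$, and dually.

\begin{lemma} \label{lem:wreath}
The objects $V(\bM,L,\rho)$, with $\rho$ irreducible and $\bM$ taken up to permutation, form a semibrick $\Sigma[j]$. If $B_1,\ldots,B_m\in\langle\Sigma\rangle$ and $A\in\cR_{t-j-m}$, then $\Ind(B_1\boxtimes\cdots\boxtimes B_m\boxtimes A)$ lies in $\langle\Sigma[j]\rangle$. In each of its composition factors, $\bM$ consists of composition factors of distinct $B_i$'s.
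\end{lemma}

\begin{proof}
Orbits on pairs of tuples of branches are partial matchings. An unmatched branch contributes a factor $\Hom(M_i,\one)$ or $\Hom(\one,M_i)$, which vanishes. Hence different pairs $(\bM,L)$ give orthogonal objects, and $\End(V(\bM,L))=k[\Gamma]$. The first statement follows.

For the rest, filter each $B_i$ by members of $\Sigma$. Absorb each trivial factor into $A$, which replaces $A$ by its induction to the next symmetric group. Then filter the resulting object of $\cR$, and the regular representation of $\Gamma$.
\end{proof}

\subsection{Rooted trees} \label{ss:rooted}

For $V\in\cB(W_1)$, let $I(V)\in\cB(H)$ be obtained by placing $V$ at a node $x$ of the branch, acting on the branches below $x$, and inducing. For $M\in\cB(H)$, put $K(M)=\Ind_{H\times W_2}^{W_1}(M\boxtimes\one)$. Thus $IK(M)$ is induced from a copy $M_e$ of $M$ on a smaller branch $e$. Since $t\ne1$, we have $K(\one)=\one\oplus\std$.

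Given a size function $|\cdot|$ on $\Sigma$, we put $|V(\bM,L,\rho)|=\sum_i|M_i|$.

\begin{proposition} \label{prop:rooted}
There is a semibrick $\Sigma\subset\cB(H)$ with a size function such that members of size $r$ lie in $\cB_r(H)$, and $\cB_r(H)\subset\langle\Sigma_{\le r}\rangle$. The only member of size~$0$ is $\one$. The other members arise as follows from the objects $V\in\Sigma[1]$.
\begin{enumerate}[(a)]
\item $V=\one$ gives two members $\one_\pm$, and $I(\one)=\one\oplus I(\std)\oplus\one_+\oplus\one_-$.
\item $V=K(M)$, with $M\ne\one$, gives two members $M_\pm$, and $IK(M)=M\oplus M_+\oplus M_-$.
\item Any other $V$ gives the member $I(V)$.
\end{enumerate}
A member arising from $V$ has size $|V|+1$ and dimension $c\dim V$.
\end{proposition}

We prove this by induction on size, after some lemmas. Put $J(K(M))=M$ for $M\ne\one$, put $J(\one)=J(\std)=\one$, and put $J(V)=0$ for all other $V\in\Sigma[1]$. Counting matchings as in Lemma~\ref{lem:wreath} gives $\Hom(V,K(B))=\Hom(JV,B)$ for all $B\in\cB(H)$, and dually. Two nodes in a branch are equal, comparable in one of two ways, or incomparable. Mackey's formula therefore gives
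\begin{equation} \label{eq:mackey}
\begin{split}
\hom(IV,IV')={}&\hom(V,V')+\hom(JV,IV')\\&+\hom(IV,JV')+\hom(V,\one)\hom(\one,V').
\end{split}
\end{equation}
We will meet the following relations three times:
\begin{equation} \label{eq:rel}
a^2=-a,\qquad b^2=-b,\qquad ab=ba=-(1+a+b).
\end{equation}
They say that $1+a$, $1+b$, and $-(1+a+b)$ are orthogonal idempotents with sum~1.

\begin{lemma} \label{lem:one}
Statement (a) holds, and $\one$, $\one_\pm$, and the $I(L)$ for simple $L\ne\one$ in $\cR_{t-1}$ form a semibrick.
\end{lemma}

\begin{proof}
We have $\hom(\one,IL)=\hom(\one,L)$. By \eqref{eq:mackey}, the $I(L)$ with $L\ne\one$ form a semibrick, and only $I(\std)$ has non-zero maps to or from $I(\one)$.

The algebra $\End(I(\one))$ has a basis $1,a,b,\bj$, where $a$ and $b$ are the relations ``strictly above'' and ``strictly below.'' Open intervals have measure $-1$, and the nodes below a given node have measure $(t-1)c=-1$. This gives \eqref{eq:rel}. Moreover $\bj/c$ is an idempotent orthogonal to $1+a$ and $1+b$. So the algebra is $k^4$. Let $\one_\pm$ be the images of $1+a$ and $1+b$. The image of $\bj/c$ is $\one$.

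Let $\kappa\colon I(\one)\to IK(\one)$ be the kernel ``$x$ lies in $e$.'' On pairs of branches with the same base, $\kappa\kappa^*$ is $c$ times the identity. Its component in $\End(I(\std))=k$ is thus $c$, and so $I(\std)$ is a summand of $I(\one)$. It is self-dual and non-trivial, whereas duality exchanges $\one_+$ and $\one_-$. It is therefore the fourth summand.
\end{proof}

Let $f_1,\ldots,f_m$ be disjoint branches, and consider a group $H_{f_1}\times\cdots\times H_{f_m}\times R$. Say that an object $B$ \emph{involves} $(M_1,\ldots,M_m)$ if there is a non-zero map, in either direction, between $B$ and $M_1\boxtimes\cdots\boxtimes M_m\boxtimes Y$ for some $Y\in\cB(R)$. We will use the following principle, in sizes for which the proposition is known.
\begin{itemize}
\item[($*$)] If $B$ comes from a frame with $r_i$ nodes in $f_i$, and $B$ involves $(M_1,\ldots,M_m)$, then $|M_i|\le r_i$ for all $i$.
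\end{itemize}
Indeed, we may assume that $B$ is basic, since a bundle is a subobject and a quotient of sums of basic objects. Then $B$ is an external product, and we apply the K\"unneth formula.

\begin{lemma} \label{lem:transport}
Assume the proposition in sizes at most $r$, and let $|M|=r\ge1$. For branches $f<e$ there are maps $i^e_f\colon M_f\to M_e$ and $q^e_f\colon M_e\to M_f$ over the stabilizer of $f$ in $H_e$, such that:
\begin{enumerate}[(a)]
\item $q^e_fi^e_f=1$, and $i^e_fi^f_g=i^e_g$ and $q^f_gq^e_f=q^e_g$ for $g<f<e$.
\item $\int_{f<e}i^e_fq^e_f=-1$.
\item The complement of $M_f$ in $M_e$ involves no member of size $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $M$ as the image of an idempotent $\epsilon$ on $Z=I(V)$, with $|V|=r-1$. Split $Z_e=Z_f\oplus Z'$ according to whether the top node lies in $f$. The frames occurring in $Z'$ have fewer than $r$ nodes in $f$. By ($*$), $Z'$ involves no member of size $r$.

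The kernel $\epsilon(x,x')$ depends only on the part of the tree at and below $x\wedge x'$. The $Z_f$-block of $\epsilon_e$ is therefore $\epsilon_f$. As there are no maps between $M_f$ and $Z'$, the inclusion and projection of $Z_f$ restrict to maps $i^e_f$ and $q^e_f$. These satisfy (a).

The kernel of $i^e_fq^e_f$ is $\epsilon(x,x')$ if $x,x'\in f$, and zero otherwise. The branches $f<e$ containing $x$ and $x'$ correspond to the nodes strictly between the base of $e$ and $x\wedge x'$. This set has measure $-1$, which gives (b).

The idempotent $\epsilon_e-i^e_fq^e_f$ has zero $Z_f$-block. Being its own cube, it factors through $Z'\oplus Z'$. This gives (c).
\end{proof}

\begin{lemma} \label{lem:double}
In the situation of Lemma~\ref{lem:transport}, $IK(M)=M\oplus M_+\oplus M_-$, with $M_\pm$ non-zero.
\end{lemma}

\begin{proof}
Define endomorphisms of $IK(M)$ by $a(e,f)=i^e_f$ and $b(f,e)=q^e_f$ for $f<e$, all other entries being zero. The branches strictly between two nested ones have measure $-1$, so $a^2=-a$ and $b^2=-b$. If $e_2\le e_1$ then
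\[
(ab)(e_1,e_2)=\int_{f<e_2}i^{e_1}_fq^{e_2}_f=-i^{e_1}_{e_2},
\]
where $i^e_e=1$. The case $e_1\le e_2$ is similar, and the entry is zero for disjoint branches. Thus $ab=-(1+a+b)$.

For $e_1,e_2<e$ we have $q^e_{e_1}i^e_{e_2}=(1+a+b)(e_1,e_2)$. For nested branches this follows from Lemma~\ref{lem:transport}(a), and for disjoint ones both sides vanish because $\Hom(M,\one)=0$. Integrating over $e$ gives $ba=-(1+a+b)$. So \eqref{eq:rel} holds.

Taking $e$ to be the whole branch, the maps $i$ and $q$ give $\pi\colon IK(M)\to M$ and $\iota\colon M\to IK(M)$ with $\pi\iota=-1$ and $\iota\pi=1+a+b$. The image of $-(1+a+b)$ is therefore $M$. Let $M_\pm$ be the images of $1+a$ and $1+b$. They are non-zero since these kernels are the identity on the diagonal.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rooted}]
Lemma~\ref{lem:one} constructs the members of size one. Assume the proposition in sizes at most $r$, where $r\ge1$. For $1\le|V|\le r$ we have $IV=JV\oplus DV$ by Lemma~\ref{lem:double}, where $DV$ is $M_+\oplus M_-$ or $IV$. Substituting into \eqref{eq:mackey} and cancelling gives
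\[
\hom(DV,DV')=\hom(V,V')+\hom(JV,JV').
\]
So the $DV$ are mutually orthogonal, and $\End(DV)$ has dimension two in case (b) and one in case (c). If $|V'|=0$ then $\hom(IV,JV')=0$, and \eqref{eq:mackey} gives $\hom(DV,IV')=0$; the same holds in the other direction. Thus the listed objects of size at most $r+1$ form a semibrick.

A basic object of size $r+1$, for $r\ge0$, is $I(B)$ with $B$ basic of size $r$. By Lemma~\ref{lem:wreath} it is filtered by objects $IV$ with $|V|\le r$. Lemma~\ref{lem:brick} now gives $\cB_{r+1}(H)\subset\langle\Sigma_{\le r+1}\rangle$. Finally, $\dim IV=c\dim V$, and $1+a$ and $1+b$ have the same trace as the identity.
\end{proof}

\subsection{Unrooted trees} \label{ss:unrooted}

The stabilizer of a node in $G$ is $W_0$. Put $I_G=\Ind_{W_0}^G$. Call $V=V(\bM,L,\rho)\in\Sigma[0]$ \emph{central} if $2|M_i|\le|V|$ for all $i$. Call it \emph{special} if it is central, $m=2$, and $L=\one$; then $|M_1|=|M_2|$. For any $B_1,B_2\in\cB(H)$, put
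\[
Q(B_1,B_2)=\Ind_{H\times H\times W_2}^G(B_1\boxtimes B_2\boxtimes\one).
\]

\begin{lemma} \label{lem:central}
Let $V$ and $V'$ be central. A map $I_G(V)\to I_G(V')$ vanishes on pairs of distinct nodes unless both objects have size~$0$, or both are special with the same $\bM$. For $|M_1|=|M_2|\ge1$, the algebra $\End(Q(M_1,M_2))$ has dimension $3$ if $M_1\ne M_2$, and $6$ if $M_1=M_2$.
\end{lemma}

\begin{proof}
We may work with $V(\bM,L)$ and $V(\bM',L')$, placed at distinct nodes $x$ and $x'$. Let $f$ be the branch at $x$ containing $x'$, and let $f'$ be the branch at $x'$ containing $x$. Let $r$ be the size of the member placed on $f$, with $r=0$ if there is none. Define $r'$ similarly for $f'$.

The other branches at $x$ lie inside $f'$, so a non-zero map forces the object on $f'$ to involve the members placed on them. By ($*$), $|V|-r\le r'$. The inequality is strict if there are two or more such members, because a frame with nodes in two of these branches also contains $x$. By symmetry and centrality,
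\[
r\le|V|-r\le r'\le|V'|-r'\le r .
\]
Equality holds throughout. If $r=0$ then both objects have size~$0$. Otherwise each has exactly two members. Number them so that $M_2$ is on $f$ and $M_1'$ is on $f'$. By Lemma~\ref{lem:transport}(c), the space of maps on this orbit is
\[
\Hom(M_1,M_1')\otimes\Hom(M_2,M_2')\otimes\Hom(L,\one)\otimes\Hom(\one,L').
\]
This proves the first statement. For $Q(M_1,M_2)$ there are four choices of $(f,f')$ and two matchings with $x=x'$. Each contributes a line if $M_1=M_2$, and half of them do otherwise.
\end{proof}

\begin{lemma} \label{lem:special}
Let $|M_1|=|M_2|\ge1$. Then $Q(M_1,M_2)=Q_0\oplus Q_+\oplus Q_-$, where $Q_\pm$ has the same dimension as $Q(M_1,M_2)$, and $Q_0$ has the opposite dimension. If $M_1\ne M_2$, the three summands form a semibrick. If $M_1=M_2$, then $Q_+\cong Q_-$, and $Q_+$ forms a semibrick with the objects $Q_0\otimes_{\fS_2}\rho$ for irreducible $\rho$.
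\end{lemma}

\begin{proof}
The object is induced from pairs $y=(e_1,e_2)$ of distinct branches with a common base. Write $y\prec y'$ if $e_1<e_1'$ and $e_2'<e_2$. For such pairs put
\[
a(y,y')=q^{e_1'}_{e_1}\boxtimes i^{e_2}_{e_2'},\qquad b(y',y)=i^{e_1'}_{e_1}\boxtimes q^{e_2}_{e_2'}.
\]
As before, $a^2=-a$ and $b^2=-b$. The entry $(ab)(y_1,y_2)$ is an integral over $y\succ y_1,y_2$. The first factor of the integrand vanishes unless the first branches of $y_1$ and $y_2$ are nested, and then $y_1$ and $y_2$ are equal or comparable. In that case the first factor is constant, and $y$ is determined by its second branch, so Lemma~\ref{lem:transport}(b) applies to the second factor. This gives $ab=-(1+a+b)$. Exchanging the two branches gives the same for $ba$.

So \eqref{eq:rel} holds. Let $Q_\pm$ be the images of $1+a$ and $1+b$, and let $Q_0$ be the remaining summand. By Lemma~\ref{lem:central}, the endomorphism algebra is $k^3$ if $M_1\ne M_2$. If $M_1=M_2$ it is $k^3\rtimes\fS_2$, where the swap exchanges $a$ and $b$. The statements follow, the dimensions by taking traces.
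\end{proof}

Now consider size~$0$. The off-diagonal part of $\Hom(I_GL,I_GL')$ is $\Hom(L,X)\otimes\Hom(X,L')$. By (R3), it vanishes unless $L$ and $L'$ are both summands of the socle of $X$. We have $I_G(\one)=\one\oplus L_N$. If $t\ne0$ then $\Vec_\Omega=\one\oplus L_\Omega$, and Lemma~\ref{lem:leaves} gives $I_G(\std)=L_\Omega\oplus L_N$.

Let $\Sigma_G$ consist of the following objects:
\begin{itemize}
\item $\one$, $L_N$, and, if $t\ne0$, $L_\Omega$;
\item $I_G(V)$ for $V$ central and not special, omitting $V=\one$ and, if $t\ne0$, $V=\std$;
\item the semibricks of Lemma~\ref{lem:special}, one for each unordered pair $\{M_1,M_2\}$.
\end{itemize}
We have shown that $\Sigma_G$ is a semibrick, and that $I_G(V)\in\langle\Sigma_G\rangle$ for every central $V$.

\begin{proposition} \label{prop:unrooted}
We have $\cB(G)\subset\langle\Sigma_G\rangle$.
\end{proposition}

\begin{proof}
We show that $\cB_r(G)\subset\langle\Sigma_G\rangle$ by induction on $r$. Let $B$ be basic of size $r\ge1$. Its frame has either a node whose removal leaves components with at most $(r-1)/2$ nodes, or an edge that divides the nodes equally.

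In the first case, induce through that node. By Lemma~\ref{lem:wreath}, $B$ is filtered by objects $I_G(V)$ where either $|V|=r-1$ and $V$ is central, or $|V|<r-1$. The latter lie in $\cB_{r-1}(G)$.

In the second case $r=2m$, and $B$ is induced from two nodes $x_1,x_2$ carrying objects $V_1,V_2$ for $W_1$. After filtering, we may assume that $V_i\in\Sigma[1]$ and $|V_i|=m-1$. Let $\epsilon_i$ be the projection of $IV_i$ onto its summand of size $m-1$, which may be zero. The complement is a sum of members of size $m$.

Inserting a node between $x_1$ and $x_2$ gives pull-back and push-forward maps $\iota\colon B\to Q(IV_1,IV_2)$ and $\pi\colon Q(IV_1,IV_2)\to B$, with $\pi\iota=-1$. Hence
\[
-1=\pi\,\big[\,Q(1-\epsilon_1,1-\epsilon_2)+Q(\epsilon_1,1)+Q(1,\epsilon_2)-Q(\epsilon_1,\epsilon_2)\,\big]\,\iota .
\]
The first term factors through a sum of objects $Q(M_1,M_2)$ with $|M_i|=m$. The last factors through $\cB_{r-1}(G)$. For the second, write $B=\Ind_{H\times W_1}^G(IV_1\boxtimes V_2)$. At a pair of configurations $(x_1,x_2)$ and $(x_1',x_2)$, the inserted node ranges over the open interval from $x_2$ to $x_1\wedge x_1'$. Therefore $\pi\,Q(\epsilon_1,1)\,\iota=-\Ind(\epsilon_1\boxtimes1)$, which factors through $\cB_{r-1}(G)$. The third term is symmetric. Thus $B$ is a summand of an object of $\langle\Sigma_G\rangle$. Lemma~\ref{lem:brick} completes the induction.
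\end{proof}

\subsection{The abelian category} \label{ss:AB}

Put $\cA=\langle\Sigma_G\rangle$. It is abelian of finite length, with finite dimensional $\Hom$ spaces. By Proposition~\ref{prop:unrooted} it is the extension closure of $\cB(G)$, and so it is stable under tensor products and duals. Thus $\cA$ is pre-Tannakian. It contains $\cP(G)$ as a full subcategory, by Lemma~\ref{lem:leaves} and Proposition~\ref{prop:hull}. We define $\cC^{\ab}_k(t)=\cA$ in setting (I) and $\cD^{\ab}_k(n)=\cA$ in setting (II). This proves Theorem~\ref{thm:A}(a), and Theorem~\ref{thm:A}(b) in characteristic~0.

Suppose $t\notin\mathbf N$ in setting (I), or $n!$ is invertible in setting (II). Then $\cB(G)=\cP(G)$ and $\cK(G)=K^b(\cP(G))$, so all extensions split. Hence $\cA=\cP(G)$ is semi-simple.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Consider first rooted decorated trees, where the edge to the root counts toward the valence of the top vertex. The automorphism group of such a tree is a product of wreath products of the groups of its subtrees with symmetric groups. By Clifford theory, its irreducible representations are given by a multiset $\bM$ of subtrees with irreducible representations, together with an irreducible representation of $\Gamma$. This is the recursion in Proposition~\ref{prop:rooted}. Cases (a) and (b) there are the two kinds of vertex that carry an arrow.

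An unrooted tree is centered at a vertex or at an edge, as in the proof of Proposition~\ref{prop:unrooted}. A central vertex without an arrow corresponds to a central, non-special $V$; here $L_N$ and $L_\Omega$ account for the two omitted labels. A central vertex with an arrow corresponds to $Q_\pm$. A central edge corresponds to $Q_0$, or to $Q_0\otimes_{\fS_2}\rho$. This gives the bijection.

Only the diagonal contributes to traces, so
\[
\dim V(\bM,L,\rho)=\frac{\dim\rho}{\#\Gamma}\,(t-j)(t-j-1)\cdots(t-j-m+1)\,\dim L\,\prod_i\dim M_i .
\]
Multiplying by $c$, a vertex of valence $d$ contributes $w(d)\dim L$ if $j=1$, and $t\,w(d)\dim L$ if $j=0$. The factors $\dim\rho/\#\Gamma$ multiply to $\dim\rho/\#\Aut(\sigma)$. For a central edge, $\dim Q_0=t\dim M_1\dim M_2$, and each $Q_0\otimes_{\fS_2}\rho$ has half this dimension. Finally $\dim L_N=c-1$ and $\dim L_\Omega=-c$.
\end{proof}

\subsection{Infinite valence in positive characteristic} \label{ss:ultra}

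In characteristic $p$, every dimension in a pre-Tannakian category lies in $\bF_p$ \cite[Lemma~2.2]{EHO}. Since $\dim\Vec_\Omega=t/(t-1)$, the condition in Theorem~\ref{thm:A}(b) is necessary. The following proposition completes the proof of that theorem.

\begin{proposition} \label{prop:ultra}
Let $n=\infty$, $\chr k=p$, and $t\in\bF_p\setminus\{1\}$. Then $\cP(G)$ is a full tensor subcategory of a pre-Tannakian category.
\end{proposition}

\begin{proof}
By extension of scalars \cite[\S5]{De2} we may take $k=\bF_p$. For each integer $n'\ge3$ congruent to $t$, discarding frames of valence greater than $n'$ gives a tensor functor $\cP(G)\to\cD_k^{\ab}(n')$, as in \cite[\S4.6]{HNS}. It is bijective on a given $\Hom$ space once $n'$ is large.

We claim that the length of $\Vec_S$ in $\cD^{\ab}_k(n')$ is bounded independently of $n'$. Restriction to $W_0$ is exact, and it kills no non-zero object since $B$ is a summand of $\Vec_N\otimes B$. So it suffices to treat permutation objects for $H$ and $W_j$, which we do by induction on the frame. The functor $I$ multiplies lengths by at most four. By the proof of Lemma~\ref{lem:wreath}, $\Ind(B_1\boxtimes\cdots\boxtimes B_m\boxtimes\one)$ has length at most $m!\,\ell_m$ times the product of the lengths of the $B_i$. Here $\ell_m$ is the supremum over $s$ of the length of the $\fS_s$-module $k[\fS_s/\fS_{s-m}]$. This is finite, because these lengths are eventually periodic in $s$ \cite[\S\S2--3]{Har}. The claim follows.

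Form a non-principal ultraproduct of the categories $\cD^{\ab}_k(n')$. It is a rigid abelian $\bF_p$-linear tensor category containing $\cP(G)$ as a full subcategory. The subquotients of objects of $\cP(G)$ form a rigid abelian tensor subcategory. Its objects have finite length by the claim, and its simple objects have endomorphism ring $\bF_p$. It is therefore pre-Tannakian.
\end{proof}

\section{Abelian envelopes} \label{s:env}

\subsection{Overview}

In this section $k$ is algebraically closed and $n=\infty$. We prove Theorem~\ref{thm:C}(c) in \S\ref{ss:univ}. In \S\ref{ss:graft} we build new functors by grafting branches together, and in \S\ref{ss:proofC} we deduce parts (a) and (b).

We use the following results of \cite{HS2}. Let $\cT$ be pre-Tannakian. The category of \'etale algebras in $\cT$ is anti-equivalent to the category of finitary smooth $\Pi$-sets, for some pro-oligomorphic group $\Pi$. Simple algebras correspond to transitive sets, and so injections correspond to surjections. If $A$ is a simple \'etale algebra then $\Mod_A$ is pre-Tannakian.

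Let $F$ be a tensor functor from a permutation category to $\cT$. By rigidity, $F$ is faithful if and only if it kills no $\Vec_Y$ with $Y$ transitive. If $U$ is the stabilizer of a point of $Y$, induction identifies permutation objects for $U$ with certain $\Vec_Y$-modules. Each simple factor $A$ of $F(\Vec_Y)$ thus gives a tensor functor $F_A$ from the permutation category of $U$ to $\Mod_A$, and $F\circ\Ind=\bigoplus_AF_A$.

\subsection{The universal property} \label{ss:univ}

\begin{proof}[Proof of Theorem~\ref{thm:C}(c)]
In $\cC_k^{\ab}(t)$ the algebra $\Vec_T$ is simple, as $\hom(\one,\Vec_T)=1$. So each $\beta_i$ is a monomorphism there, and the condition is necessary.

Now suppose that each $F(\beta_i)$ is a monomorphism. Recall that $\cC_k(t)=\cP(G)$ since $t\ne2$. We first show that $F(\Vec_S)\to F(\Vec_{S'})$ is a monomorphism for leafless frames $S\subset S'$. Suppose $S$ is not a single node without branches. Elementary steps of non-zero measure then lead from $S$ to the frame of a set of leaves $T$, so $\Vec_S\to\Vec_T$ is a split monomorphism. Choose $T'\supset T$ whose frame contains $S'$. The map $F(\Vec_S)\to F(\Vec_{T'})$ is a monomorphism and factors through $F(\Vec_{S'})$. The remaining case reduces to this one, since $F(\Vec_N)\to F(\Vec_E)$ is a monomorphism by Lemma~\ref{lem:leaves}.

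Extend $F$ to a triangulated tensor functor $\cK(G)\to D^b(\cT)$. Let $S$ be a leafless frame, $x$ a node of $S$, and $A$ a simple factor of $F(\Vec_S)$. Adding stubs at $x$ and using the previous paragraph, we see that $F_A$ is faithful on $\uRep(\fS_{t-d(x)})$. By (R1) and (R2), $F_A$ sends $\cR_{t-d(x)}$ into $\Mod_A$. Hence $F$ sends basic objects into $\cT$. It therefore sends their extension closure $\cC^{\ab}_k(t)$ into $\cT$, and this is the required exact functor.

An object of $\cC_k^{\ab}(t)$ is a complex with terms in $\cP(G)$. It is the $H^0$ of that complex computed in $\cC^{\ab}_k(t)$, naturally and compatibly with tensor products. An exact functor commutes with $H^0$, which gives uniqueness.
\end{proof}

\subsection{Grafting} \label{ss:graft}

Fix a measure $\mu=(u,v)$ on $\fT$, and put $\xi=u+v+2$ and $\gamma=u+1$. Note that $\gamma=0$ only for $\mu_\infty$. By \cite[\S3.5]{HNS}, $\Omega$ has measure $\xi$ and each branch has measure $\gamma$. A \emph{tree structure} on an infinite set is a quaternary relation whose finite substructures are trees. Write $\Omega'^{[T]}$ for the set of embeddings of $T$ into such a structure $\Omega'$.

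\begin{lemma} \label{lem:functor}
Let $G'$ be a pro-oligomorphic group with a measure $\mu'$, and let $\Omega'$ be a finitary $G'$-set with an invariant tree structure. Suppose $\Omega'$ has measure $\xi$ and each of its branches has measure $\gamma$. Then $\Vec_T\mapsto\Vec_{\Omega'^{[T]}}$ defines a tensor functor $\uPerm(\fT;\mu)\to\uPerm(G';\mu')$.
\end{lemma}

\begin{proof}
Send an amalgamation to the indicator kernel of the pairs of embeddings of that type. This respects tensor products. It respects composition provided that each fiber of $\Omega'^{[T']}\to\Omega'^{[T]}$ has measure $\mu(T\subset T')$, and it is enough to check this for one-point extensions.

If $T$ has at most two leaves, the fiber has measure $\xi-\#T$. Attaching a leaf at a node of valence $d$ gives $\xi-d\gamma$. Attaching it on an outer edge gives $\gamma-1$. On an inner edge, the fiber is the intersection of two branches that cover $\Omega'$, and has measure $2\gamma-\xi$. These are the values $x_{\#T+1}$, $x_{d+1}$, $y$, and $z$ of \cite[\S3.5]{HNS}.
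\end{proof}

Call a branch \emph{big} if it has at least two leaves. For $j\ge3$, let $Y_j$ be the tree having a central node with $j$ branches of two leaves each. Let $\beta_j\colon\Vec_{Y_j}\to\Vec_{Y_{j+1}}$ come from the inclusion.

\begin{lemma} \label{lem:finite}
For any tensor functor $F$ from $\cC_k(\mu)$ to a pre-Tannakian category, $F(\beta_j)$ is a monomorphism for all large $j$.
\end{lemma}

\begin{proof}
Let $\Omega_F$ be the $\Pi$-set corresponding to the image of the one-leaf tree. The decompositions of the tensor powers of this object give $\Omega_F$ an invariant tree structure, and $F(\Vec_T)$ corresponds to $\Omega_F^{[T]}$. So $F(\beta_j)$ is a monomorphism unless some node of $\Omega_F$ has exactly $j$ big branches. Since $\Pi$ has finitely many orbits on $\Omega_F^3$, this happens for only finitely many $j$.
\end{proof}

\begin{lemma} \label{lem:graft}
Suppose $\cC_k(\mu)$ has a faithful tensor functor $F$ to a pre-Tannakian category. Let $j\ge3$, and assume that $j\gamma=\xi$, or that $u=0$ and $\chr k=0$. Then there is another such functor $F'$ for which $F'(\beta_j)$ is not a monomorphism.
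\end{lemma}

\begin{proof}
Let $T_3$ be a set of three leaves, let $U$ be its pointwise stabilizer, and let $e$ be the branch at its node that contains the first leaf. As $F$ is faithful, for each tree $T$ there is a simple factor $A$ of $F(\Vec_{T_3})$ with $F_A(\Vec_{e^{[T]}})\ne0$. There are finitely many factors, and any finite set of trees embeds into a single tree. So one $A$ works for all $T$.

If $j\gamma=\xi$, let $\Lambda$ be empty. Otherwise let $\Lambda$ be an infinite set, with its symmetric group and the measure of parameter $\xi-j$. Form $\Omega'$ by attaching $j$ copies of $e$ to a new central node, along with one leaf for each element of $\Lambda$. The group $U^j\times\Aut(\Lambda)$ acts on it, and its measure is $\xi$.

Each branch of $\Omega'$ is a branch of $\Omega$ inside a copy of $e$, or a leaf in $\Lambda$, or points toward the center. The first two kinds have measure $\gamma$; for the second we use $u=0$. A branch of the third kind is the complement of a subset of $e$ whose complement in $\Omega$ is a branch, and so it too has measure $\gamma$.

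Thus Lemma~\ref{lem:functor} applies. Compose the resulting functor with $j$ copies of $F_A$, landing in the Deligne product of $\Mod_A^{\boxtimes j}$ and, if $\Lambda\neq\varnothing$, $\cR_{\xi-j}$. This product is pre-Tannakian \cite[\S5]{De1}. The composite $F'$ is faithful by the choice of $A$. The copies of $Y_j$ centered at the new node give a non-zero summand of $F'(\Vec_{Y_j})$. It is killed by $F'(\beta_j)$, since that node has exactly $j$ big branches.
\end{proof}

\subsection{Existence and non-existence} \label{ss:proofC}

\begin{proof}[Proof of Theorem~\ref{thm:C}(a)]
Suppose a faithful $F$ exists. In characteristic $p$ the dimension $\xi$ lies in $\bF_p$, and since $uv=0$ this gives $u,v\in\bF_p$.

Suppose $\mu=\mu_\infty$, so $\xi=1$ and $\gamma=0$. Let $U$ fix three leaves, and let $Y$ be the set of leaves in the other branches at their node. Then $\mu(Y)=\xi-3\gamma=1$. The relation ``in the same branch at that node'' is an endomorphism $R$ of $\Vec_Y$ with $R^2=\gamma R=0$ and trace~1. Its image under any $F_A$ is a nilpotent endomorphism of non-zero trace in a pre-Tannakian category, which is impossible. Hence $F(\Vec_{T_3})=0$, a contradiction.

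Conversely, the measures $\mu_t$ are covered by Theorem~\ref{thm:A}, so assume $u=0$. Give $G$ the measure of \S\ref{s:frames} with $t=0$. Then $N$ has measure~1 and $\Omega$ has measure~0, while the nodes and leaves in a branch have measures $1$ and $-1$. Take sets $\Lambda$ and $\Lambda'$ of measures $\xi$ and $\xi-1$. In characteristic~0 these are infinite sets with their symmetric groups. In characteristic $p$ they are finite sets with at least two elements. Put
\[
\Omega'=(N\times\Lambda)\amalg(\Omega\times\Lambda').
\]
Attach the leaves $\{x\}\times\Lambda$ at each node $x$, and turn each leaf $a$ into a node carrying the leaves $\{a\}\times\Lambda'$. This is a tree structure of measure $\xi$ that contains every tree.

A branch of $\Omega'$ is a single leaf, or lies over a branch of $\Omega$, or is the complement of some $\{a\}\times\Lambda'$. In the last two cases its measure is $\xi-(\xi-1)=1$. So Lemma~\ref{lem:functor} gives a faithful tensor functor. Compose it with the embedding into $\cC_k^{\ab}(0)\boxtimes\cR_\xi\boxtimes\cR_{\xi-1}$ in characteristic~0, or with the embedding of Proposition~\ref{prop:ultra} in characteristic $p$.
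\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(b)]
Suppose $\chr k=0$ and $\mu=\mu_t$ with $t\notin\{1,2,\ldots,\infty\}$. An embedding of a non-empty tree has non-zero measure, so $\beta_i$ splits. If the source is empty, a faithful functor sends $\beta_i$ to a non-zero map out of $\one$, which is a monomorphism. By (c), $\cC^{\ab}_k(t)$ is the abelian envelope.

Conversely, suppose there is an abelian envelope. Exact tensor functors between pre-Tannakian categories are faithful, so they preserve and reflect monomorphisms. Whether $F(\beta_j)$ is a monomorphism is therefore independent of the faithful functor $F$.

By (a) we have $\gamma\ne0$, and $\gamma,\xi\in\bF_p$ in characteristic $p$. If $\chr k>0$ or $u=0$, then Lemma~\ref{lem:graft} applies for infinitely many $j$, contradicting Lemma~\ref{lem:finite}. This includes $\mu_2$, for which $u=0$. If $\chr k=0$ and $\mu=\mu_t$ with $t\ge3$ an integer, then $\xi=t\gamma$, so Lemma~\ref{lem:graft} applies with $j=t$. But $\beta_j$ is a monomorphism in $\cC_k^{\ab}(t)$, and we again have a contradiction.
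\end{proof}

\section{An example} \label{s:ex}

Let $\chr k=0$ and $t\notin\mathbf N$. In \cite[\S6]{HNS}, six non-trivial simple objects $L_1,\ldots,L_6$ are found by direct computation in the endomorphism algebra of the two-leaf tree. The table lists decorated trees for which Theorem~\ref{thm:B} gives the dimensions found there. Labels are written as partitions.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
decorated tree & dimension & object of \cite{HNS}\\ \hline
one vertex, $(1)$ & $1/(t-1)$ & $L_1$\\
one vertex, $\varnothing$ & $-t/(t-1)$ & $L_2$\\
one vertex, $(2)$ & $-t(t-3)/(2(t-1))$ & $L_4$\\
one vertex, $(1,1)$ & $-(t-2)/2$ & $L_5$\\
two vertices, both $(1)$ & $t(t-2)^2/(2(t-1)^2)$ & $L_3$ and $L_6$
\end{tabular}
\end{center}
In the last row $\Aut(\sigma)=\fS_2$, and its two characters give the two objects.

\end{document}
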